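\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\z}{\mathbf{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\title{Marked lines and Audin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Cieliebak and Mohnke on disks of
small area and Maslov index with boundary on Lagrangian submanifolds of
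$\CP^n$, including Audin's conjecture for non-monotone tori. We mark a line
by its intersections with explicit algebraic hypersurfaces, impose linear
equations on the marked points, and stretch the neck. The area bound then
follows from linear algebra, and the Maslov bound from one dimension count.
Tangency conditions, Donaldson's construction and virtual techniques are
not needed.
\end{abstract}

\section{Introduction}

This paper reproves the two main theorems of Cieliebak and
Mohnke~\cite{CM}, under a somewhat weaker hypothesis on the metric.
\medskip

{\bf Complex projective space. }
Let $\om$ be the Fubini--Study form on $\CP^n$ for which lines have area
$\pi$. We write $D$ for the closed unit disk and $\mu$ for the Maslov
class.

\begin{thm}\label{thm:disk}
Suppose that a closed Lagrangian submanifold $L\subset\CP^n$ carries a
metric without contractible closed geodesics, for example one of
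nonpositive curvature. Then there are $m\geq n+1$ smooth maps
$f_1,\dots,f_m:(D,\p D)\to(\CP^n,L)$ with $f_j^*\om\geq0$ and positive
area, whose classes in $H_2(\CP^n,L)$ add up to the class of a line. In
particular, one of them satisfies
\begin{equation}\label{eq:area}
   0<\int_Df_j^*\om\leq\frac{\pi}{n+1}.
\end{equation}
\end{thm}

\begin{thm}[Audin's conjecture]\label{thm:Audin}
(a) If $L$ is monotone, then a disk satisfying~\eqref{eq:area} has Maslov
index $1$ or $2$.

(b) If $L$ is a torus, monotone or not, then the disks can be chosen so
that at least $n+1$ of them have Maslov index $2$. One of these
satisfies~\eqref{eq:area}.
\end{thm}

Audin~\cite{Au} asked whether every Lagrangian torus in $\C^n$ has minimal
Maslov number $2$. Viterbo~\cite{Vi} and Polterovich~\cite{Po} settled the
case $n=2$. Monotone tori were treated by Oh~\cite{Oh} in low dimensions,
and by Buhovsky~\cite{Bu}, Fukaya--Oh--Ohta--Ono~\cite{FOOO} and
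Damian~\cite{Da} in general. The first proof for all tori is the one
in~\cite{CM}, which follows a suggestion of Eliashberg. A second proof,
proposed by Fukaya~\cite{Fu} and completed by Irie~\cite{Ir}, uses Kuranishi
structures and chain level string topology. Faisal and Li~\cite{FL} have
developed an equivariant version of it that yields sharp area bounds in
Liouville domains.
\medskip

{\bf The method. }
As in~\cite{CM}, we degenerate lines through a point $x\in L$ by stretching
the neck, and we use intersections with hypersurfaces to stabilize the
domains. We change three things.

(1) The hypersurfaces are zero sets of polynomials, obtained from one
integral. They need no quantitative transversality, and $\om$ need not be
rational on $H_2(\CP^n,L)$.

(2) The high order tangency at $x$ is replaced by $n-1$ linear equations on
the marked points. Generic equations have no solution taking between $2$ and
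$n$ distinct values, so the limit has at least $n+1$ branches. This holds
whether or not its components are regular or multiply covered.

(3) For tori, we perturb by a connection for the torus action near $L$. To
bound the Maslov index of a branch we delete it, and find that the rest lies
in a manifold of dimension $2-\mu$. Only an inequality is needed, so
constant components and cylinders can be thrown away.

This removes from the proof in~\cite{CM} the theory of tangency conditions,
the estimates for Morse indices and branched covers, the approximately
holomorphic hypersurfaces with their degree estimates, the coherent
perturbations over Deligne--Mumford space, and the classification of
cylinders in $T^*T^n$. From the theory of punctured curves we use only the
compactness theorem and the index formula recalled in
Section~\ref{sec:punctured}. No result of~\cite{CM} is used.

Several ingredients have known origins. Stabilization by hypersurfaces comes
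from~\cite{CM07}. Lemma~\ref{lem:hyp} is an elementary version, for the
standard complex structure, of the theorem of Auroux, Gayet and
Mohsen~\cite{AGM}; compare~\cite{DS}. Its polynomial is a Lagrangian state of
the kind studied by Borthwick, Paul and Uribe~\cite{BPU}. The linear
equations represent a power of the $\psi$-class in Kapranov's
model~\cite{Ka}, and Tonkonog~\cite{To} has related this class to tangency
conditions and to disks on monotone tori. The passage to graphs is
Gromov's~\cite{Gr}, in the form for Hamiltonian connections
in~\cite[Chapter 8]{MS}.

\section{Punctured holomorphic curves}\label{sec:punctured}

Put $X=\CP^n$, with standard complex structure $J_0$. We may assume that $L$
is connected. For $n=1$ the two disks bounded by $L$ prove both theorems, so
let $n\geq2$. We identify a tubular neighbourhood $V$ of $L$ with a
neighbourhood of the zero section in $T^*L$, so that $\om=d\lambda$ with
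$\lambda=p\,dq$.
\medskip

{\bf Neck stretching. }
Take a metric on $L$ with $\{|p|\leq5\}\subset V$. Put $M=\{|p|=1\}$ and
$\lambda_M=\lambda/|p|$, and identify $T^*L\setminus L$ with $\R\times M$ by
$r=\log|p|$. Closed Reeb orbits of $\lambda_M$ are closed geodesics.

Choose a $d\lambda$-compatible almost complex structure $J^-$ on $T^*L$
which is cylindrical on $\{|p|\geq1\}$. This means that there it is
$r$-invariant, preserves the contact planes, and sends $\p_r$ to the Reeb
vector field. For $k\geq1$ let $J_k$ be the pullback of $J^-$ under
$p\mapsto kp$ on $\{|p|\leq4\}$. Extend it to $X$, independently of $k$, as
an $\om$-compatible structure equal to $J_0$ outside $\{|p|\leq5\}$. As
$k\to\infty$, the manifold $(X,J_k)$ splits into the {\em inner} pieces
$T^*L$ and $\R\times M$ and the {\em outer} piece $X\setminus L$.

To obtain disks we collapse a neighbourhood of $L$. Choose a smooth
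nondecreasing function $\phi$ with $\phi=0$ on $[0,3]$ and $\phi(t)=t$ for
$t\geq4$. Define $\Theta:X\to X$ by $(q,p)\mapsto(q,\phi(|p|)p/|p|)$ near
$L$ and by the identity elsewhere. It is homotopic to the identity. On
$\{|p|\leq4\}$ we have
$\Theta^*\om=\phi'\,d|p|\wedge\lambda_M+\phi\,d\lambda_M$. Hence
\begin{equation}\label{eq:Theta}
   \Theta^*\om=0\text{ on }\{|p|\leq3\},\qquad
   \Theta^*\om\geq0\text{ on all $J_k$-complex lines.}
\end{equation}
A punctured curve $u$ in the outer piece gives a class
$[\Theta\circ u]\in H_2(X,L)$, whose Maslov index we denote by $\mu(u)$. For
curves in the inner pieces we put $\mu(u)=0$.
\medskip

{\bf Compactness. }
A hypersurface $\wh M$ in a symplectic manifold $(W,\Omega)$ is {\em stable}
if it has a $1$-form $\wh\lambda$ and a vector field $R$ spanning
$\ker(\Omega|_{\wh M})$ with $\wh\lambda(R)=1$ and $i_Rd\wh\lambda=0$.
Cylindrical structures and neck stretching are defined as in the contact
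case.

\begin{thm}[{\cite[Section 10]{BEHWZ}, see also~\cite{CM05}}]\label{thm:compact}
Let $(W,\Omega)$ be closed, and let $\wh M$ be a separating stable
hypersurface whose Reeb flow is Morse--Bott. Let $\wh J_k$ arise by
stretching a compatible structure that is cylindrical near $\wh M$. Then
every sequence of $\wh J_k$-holomorphic spheres in a fixed homology class,
with a fixed number of marked points, has a subsequence converging to a
holomorphic building.
\end{thm}

The components of the building are punctured spheres in the two completed
halves of $W$ and in $\R\times\wh M$. They are joined into a tree by nodes,
and by pairs of a positive and a negative puncture asymptotic to the same
orbit. A constant component has at least three nodes or marked points. The
convergence is smooth away from nodes and punctures, up to translations in
the neck, and uniform once the $\R$-direction of the neck is collapsed. In
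particular it preserves homology classes.
\medskip

{\bf The index. }
Curves with Morse--Bott ends converge exponentially to their asymptotic
orbits. Maps from a fixed punctured sphere with this behaviour form a Banach
manifold, modelled on weighted Sobolev spaces, in which the asymptotic
orbits vary in their families. On it the Cauchy--Riemann operator is
Fredholm. See~\cite[Appendix]{BEHWZ}, \cite{Bo} and~\cite[Section 3]{We}.
For a sphere with $s$ punctures, the index plus the number $2s-6$ of domain
parameters equals
$$
   (n-3)(2-s)+2c_1+\sum_{+}\bigl({\rm RS}+\tfrac12\dim\Gamma\bigr)
   -\sum_{-}\bigl({\rm RS}-\tfrac12\dim\Gamma\bigr).
$$
Here the sums run over the positive and negative punctures, $\Gamma$ is the
family of unparametrized orbits, and ${\rm RS}$ is its Robbin--Salamon
index.

On a flat torus, the closed geodesics in a given nonzero class form a torus
$\Gamma$ of dimension $n-1$. In the frame $\p_{q_1},\dots,\p_{q_n}$ the
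linearized flow is a positive shear, so ${\rm RS}=(n-1)/2$, and
$2c_1=\mu(u)$. In each of the three pieces, the index for a {\em fixed}
domain with $s^-$ negative punctures is therefore
\begin{equation}\label{eq:index}
   2n+\mu(u)-(n-1)s^-.
\end{equation}

\section{Complex hypersurfaces disjoint from a Lagrangian}\label{sec:hyp}

\begin{lemma}\label{lem:hyp}
There are smooth complex hypersurfaces $Y_i=\{P_i=0\}$, $i=0,\dots,n$, of
the same degree $N$, and a neighbourhood $U\subset V$ of $L$, such that:
\begin{enumerate}
\item $\overline U\cap Y_i=\emptyset$ for all $i$, and
$Y_0\cap\dots\cap Y_n=\emptyset$;
\item on $X\setminus Y_i$ there is a $1$-form $\beta_i$ such that
$\beta_i=\lambda$ on $U$ and $d\beta_i$ tames $J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\mathcal O(N)$ has curvature $-2iN\om$, so it is flat on $L$.
Let $N$ be a multiple of the order of the torsion class
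$c_1(\mathcal O(1)|_L)$. Then $\mathcal O(N)|_L$ has a unit section $s$, and
$\nabla s=i\alpha\otimes s$ for a closed $1$-form $\alpha$. Multiplying $s$
by a map $L\to S^1$ changes $\alpha$ by an arbitrary closed form with
periods in $2\pi\Z$. So we may assume that $\alpha$ is bounded independently
of $N$.

Regard $s$ as a function on the preimage $\tilde L\subset S^{2n+1}$ of $L$,
with $s(e^{it}w)=e^{iNt}s(w)$. Using the metric induced from $X$, define a
homogeneous polynomial of degree $N$ by
$$
   P(z)=\int_L\la z,w\ra^N s(w)\,d{\rm vol}([w]),\qquad
   \la z,w\ra=\sum z_j\bar w_j.
$$
The integrand does not depend on the lift $w$ of $[w]$.

Fix $z\in\tilde L$. Write $[w]=\exp_{[z]}\xi$ with $\xi\in T_{[z]}L$ small,
and lift this geodesic of $L$ horizontally from $z$. Differentiating the
identity $\la w,\dot w\ra=0$ along the lift gives
$\la z,w\ra=1-\frac12|\xi|^2+O(|\xi|^3)$. Also $s(w)=s(z)(1+O(|\xi|))$,
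uniformly in $N$. On all of $L$ we have
$|\la z,w\ra|\leq\exp(-c\,{\rm dist}([z],[w])^2)$ for some $c>0$. The
substitution $\xi=\eta/\sqrt N$ and dominated convergence now give
$$
   N^{n/2}P(z)/s(z)\longrightarrow\int_{\R^n}e^{-|\eta|^2/2}\,d\eta>0,
$$
uniformly in $z\in\tilde L$. Thus ${\rm Re}(P/s)>0$ on $L$ for large $N$.
Generic polynomials $P_0,\dots,P_n$ near $P$ keep this property, define
smooth hypersurfaces, and have no common zero in $X$.

On $X\setminus Y_i$ define $\theta$ by $\nabla\tau=-2iN\theta\otimes\tau$,
where $\tau=P_i/|P_i|$. Then $d\theta=\om$. On $L$ the form
$\theta+\alpha/2N$ is exact, because $P_i/s$ has a single-valued argument.
Pull $\alpha$ back to $V$, and fix a cutoff function $\chi$, independent of
$N$, which is supported in $V$ and equals $1$ near $L$. On a smaller tubular
neighbourhood, disjoint from $Y_i$, we have
$\theta+\chi\alpha/2N-\lambda=dg$ for some function $g$. Let $\chi'$ be
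supported in that neighbourhood and equal to $1$ near $L$, and put
$$
   \beta_i=\theta+\chi\alpha/2N-d(\chi'g).
$$
Then $\beta_i=\lambda$ near $L$, and
$d\beta_i=\om+d\chi\wedge\alpha/2N$ tames $J_0$ for large $N$.
\end{proof}

Put $Y=\bigcup Y_i$. Call an almost complex structure {\em admissible} if it
is $\om$-compatible and equals $J_0$ outside $U$. From now on the metric of
Section~\ref{sec:punctured} is scaled so that $\{|p|\leq5\}\subset U$. The
$J_k$ are then admissible.

\begin{cor}\label{cor:meet}
A nonconstant holomorphic sphere in the outer piece, with or without
punctures, meets every $Y_i$.
\end{cor}

\begin{proof}
Suppose that it misses $Y_i$. The form $d\beta_i$ tames the almost complex
structure of the outer piece, so its integral over the curve is positive.
But near the punctures $\beta_i=|p|\lambda_M$ and $|p|\to0$, so this
integral vanishes by Stokes' theorem.
\end{proof}

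\section{Marked lines}\label{sec:lines}

{\bf The perturbed equation. }
We treat two cases at once.

In the {\em general case}, start from a metric without contractible closed
geodesics. Replace it by a nearby metric whose closed geodesics are all
nondegenerate~\cite{An}. By the Arzel\`a--Ascoli theorem, a close enough
metric has no contractible closed geodesic of length $\leq\pi$. Put $h=0$.

In the {\em torus case}, use a flat metric, so that $T^*L=T^n\times\R^n$.
Let $h=(h_1,\dots,h_n):X\to\R^n$ be a function of $p$ alone, equal to $p$ on
$\{|p|\leq2\}$ and supported in $\{|p|<3\}$.

In both cases define $V_j$ by $i_{V_j}\om=-dh_j$. In the torus case
$V_j=\p_{q_j}$ on $\{|p|\leq2\}$, and we use this formula on the inner
pieces as well.

Let $I=\{0,\dots,n\}\times\{1,\dots,N\}$ be the set of {\em labels}. For
$\z=(z_a)\in\C^I$ and labels $a\neq b$, define
$$
   w_{ab}:\CP^1\to\CP^1,\qquad w_{ab}(z)=\frac{z-z_a}{z_b-z_a},
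$$
and put $w_{ab}\equiv\infty$ if $z_a=z_b$. A {\em perturbation} $A$ is a
collection of $\R^n$-valued $1$-forms $A_{ab}$ on $\CP^1$. We take these in
a separable Banach space of smooth forms which is dense in $C^\infty$, such
as Floer's $C_\varepsilon$-space. For admissible $J$ consider the equation
\begin{equation}\label{eq:CR}
   \Bigl(du-\sum_{a\neq b}\sum_{j=1}^n
   w_{ab}^*A_{ab}^j\otimes V_j(u)\Bigr)^{0,1}=0.
\end{equation}
In the general case this says that $u$ is $J$-holomorphic. In both cases a
solution is $J_0$-holomorphic wherever it lies outside $\overline U$. So a
solution on a connected domain is either contained in $Y_i$, or meets it in
isolated points of positive multiplicity.

\begin{definition}
Fix $x\in L$. A {\em marked line} is a pair $(u,\z)$, where $u:\CP^1\to X$
is a solution of~\eqref{eq:CR} of degree one with $u(\infty)=x$, and for
each $i$ the points $z_{(i,1)},\dots,z_{(i,N)}$ are the zeros of
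$P_i\circ u$, listed with multiplicity. We call $\infty$ the {\em root}.
\end{definition}

The affine group $G$ of $\C$ acts on marked lines. The vector $\z$ of a
marked line is not constant, because $\bigcap Y_i=\emptyset$.
\medskip

{\bf Graphs. }
Let $B$ be a product of copies of $\CP^1$, one for each pair $a\neq b$, with
a product K\"ahler form $\sigma$. Then $w=(w_{ab})$ maps $\CP^1$ to $B$. We
also write $A$ for the sum of the pullbacks of the $A_{ab}$ to $B$. Define
$\wh J$ on $B\times X$ by requiring that it equals $J$ on the fibres
$\{b\}\times X$, and that the horizontal lift
$v\mapsto v+\sum A^j(v)V_j$ is complex linear. Then~\eqref{eq:CR} says that
the {\em graph} $(w,u)$ is $\wh J$-holomorphic.

\begin{lemma}\label{lem:graph}
For large $C$, the form $\Omega=C\sigma+\om-d\la h,A\ra$ is symplectic and
compatible with $\wh J$. Theorem~\ref{thm:compact} applies to the
hypersurface $B\times M$ and the structures $\wh J_k$ defined by $J_k$.
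\end{lemma}

\begin{proof}
The $h_j$ Poisson commute. It follows that horizontal and vertical vectors
are $\Omega$-orthogonal, that $\Omega=\om$ on vertical vectors, and that
$\Omega=C\sigma-\la h,dA\ra$ on horizontal ones. For large $C$ the last form
is a sum of positive area forms on the factors of $B$. This proves the first
claim.

On $\{0<|p|\leq2\}$ we have $\Omega=C\sigma+d(|p|\wh\lambda)$, where
$\wh\lambda=(\lambda-\la h,A\ra)/|p|$ is $r$-invariant. Let $R$ be the
geodesic vector field along the fibres. Then $\wh\lambda(R)=1$ and
$i_Rd\wh\lambda=0$, so $B\times M$ is stable with Reeb vector field $R$. Its
closed orbits form the Morse--Bott families $B\times\Gamma$. The kernel of
$\wh\lambda$ is the sum of the horizontal space and the contact plane of the
fibre, and the horizontal lift is invariant under dilations of $p$. Hence
$\wh J_k$ arises from $\wh J_1$ by stretching a cylindrical neck.
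\end{proof}

Suppose that graphs of marked lines converge to a nodal curve or to a
building. Passing to a subsequence, we assume that the same points $z_a$
coincide throughout, and we count coinciding points as one marked point. The
{\em position} of a marked point on a component $S$ is the point itself if
it lies on $S$. Otherwise it is the node or puncture of $S$ through which
the point is reached.

The limit of $w_{ab}$ extends holomorphically over the punctures. Unless
$z_a=z_b$, it has total degree one and takes the values $\infty,0,1$ at the
root, $z_a$ and $z_b$. This gives the following rule.
\begin{quote}
$(*)$\quad The map $w_{ab}$ is nonconstant on $S$ if and only if the root,
$z_a$ and $z_b$ have distinct positions on $S$. It is then the coordinate on
$S$ that sends these positions to $\infty,0,1$, and it is constant on all
other components.
\end{quote}
In particular, $u|_S$ solves~\eqref{eq:CR} with the sum restricted to these
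pairs, and this equation involves only the positions on $S$. If all labels
have the same position on $S$, then $u|_S$ is holomorphic.
\medskip

{\bf Linearization. }
On a punctured component, the exponential convergence recalled in
Section~\ref{sec:punctured} applies to the graph, and hence to $u$. The
perturbation term decays exponentially in cylindrical coordinates, so it
does not change the index~\eqref{eq:index}.

\begin{lemma}\label{lem:surj}
In the torus case, let $u$ solve~\eqref{eq:CR} on a sphere, possibly
punctured, on which $w_{ab}$ is a coordinate. Assume that $u$ has a puncture
or passes through $x$. Then the linearization of~\eqref{eq:CR} with respect
to $(u,A_{ab})$ is surjective. This remains true if the variations of $u$
must vanish at finitely many given points and fix the asymptotic orbits.
\end{lemma}

\begin{proof}
The image is closed, since the linearization in $u$ is Fredholm. Let $\eta$
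annihilate it. Away from the given points, $\eta$ solves the adjoint
Cauchy--Riemann equation. On some nonempty open set the vectors
$V_j(u)=\p_{q_j}$ form a complex basis of $u^*TX$. Every complex
$(0,1)$-form is the $(0,1)$-part of a real $1$-form. So smooth variations of
$A_{ab}$ produce all $u^*TX$-valued $(0,1)$-forms supported in this set.
Hence $\eta$ vanishes there, and $\eta=0$ by unique continuation.
\end{proof}

{\bf Existence. }
Let $\mathbf 1=(1,\dots,1)\in\C^I$.

\begin{prop}\label{prop:exist}
Let $\Lambda\subset\C^I$ be a complex linear subspace of codimension $n-1$
containing $\mathbf 1$. For every admissible $J$ and every $A$ there is a
marked line with $\z\in\Lambda$.
\end{prop}

\begin{proof}
{\em Step 1: Compactness.} We claim that marked lines form a compact space
modulo $G$, even when $(J,A)$ varies in a compact set. By Gromov
compactness, the graphs of a sequence have a subsequence converging to a
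stable nodal curve.

On each component, $u$ has nonnegative degree, because it is not contained
in all the $Y_i$. So one component $S$ has degree one and the others have
degree zero. A component of degree zero which meets some $Y_i$ lies in it.
There $u$ is holomorphic, hence constant.

Consider a subtree attached to $S$. It contains a label. Otherwise $w$ would
be constant on one of its leaves, so $u$ would be holomorphic of degree zero
there, and the leaf would be unstable. Propagating from this label, we see
that $u$ maps the whole subtree to a point of $Y$.

Thus the root lies on $S$. The labels do not all have the same position on
$S$, since $\bigcap Y_i=\emptyset$. Normalize the sequence by a coordinate
$w_{ab}$ on $S$. Then the vectors $\z$ converge in $\C^I$, and the maps $u$
converge uniformly, and smoothly away from the nodes. Near the nodes they
are $J_0$-holomorphic, so they converge smoothly there too. By Hurwitz's
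theorem the limit is a marked line.

{\em Step 2: An Euler number.} Let $\NN$ be the quotient by $G$ of the
following space of pairs $(u,\z)$. The vector $\z$ is nonconstant, $u$
solves~\eqref{eq:CR} and has degree one, $u(\infty)=x$, and
$u(z_a)\notin\overline U$ for all $a$. The equation depends smoothly on
$(u,\z)$ even where $z_a=z_b$. Indeed, $V_j(u)$ vanishes near $z_a$, and
elsewhere $1/w_{ab}=(z_b-z_a)/(z-z_a)$ is smooth in $\z$.

For generic $(J,A)$, the space $\NN$ is an oriented manifold of dimension
$$
   (2n+2)+2|I|-4=2(|I|+n-1),
$$
and generic paths of data give oriented cobordisms. In the torus case this
follows from Lemma~\ref{lem:surj}. In the general case $u$ is simple, and we
vary $J$ near $x$ as in~\cite[Chapter 3]{MS}. The datum $(J_0,0)$ is
regular.

Let $\LL\to\NN$ be the pullback of $\mathcal O(1)$ under the map
$(u,\z)\mapsto[\z]\in\mathbb P(\C^I/\C\mathbf 1)$. Let $c$ be the mean of
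the $z_a$, and let $\zeta_{i1},\dots,\zeta_{iN}$ be the zeros of
$P_i\circ u$. The expressions
$$
   \Psi_{il}=\sum_{t=1}^N(\zeta_{it}-c)^l-\sum_{t=1}^N(z_{(i,t)}-c)^l,
   \qquad 0\leq i\leq n,\quad1\leq l\leq N,
$$
are continuous sections of $\LL^{l}$. Their common zero set $Q$ is the space
of marked lines modulo $G$. The $n-1$ linear forms defining $\Lambda$ are
sections of $\LL$. Together we obtain a section of a complex bundle of rank
$|I|+n-1$. By Step~1 its zero set is compact, also over paths of data. So it
has an Euler number, independent of $\Lambda$ and of the regular pair
$(J,A)$.

{\em Step 3: The standard structure.} For $(J_0,0)$ the manifold $\NN$ is
complex and the section is holomorphic. The compact analytic set $Q$ is a
finite branched cover of the space of lines through $x$, so it has complex
dimension $n-1$.

Lift $x$ to a vector and write $u(z)=[zx+v]$. For a marked line we have
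$$
   P_i(zx+v)=P_i(x)\prod_t\bigl(z-z_{(i,t)}\bigr).
$$
Thus $\z$ determines all the $P_i(v)$. As the $P_i$ have no common zero
except $0$, it determines $v$ up to finitely many choices. The image of $Q$
in $\mathbb P(\C^I/\C\mathbf 1)$ is therefore a projective variety of
dimension $n-1$. For generic $\Lambda$, the zero set of our section is thus
finite and nonempty. Isolated zeros of holomorphic sections count
positively, so the Euler number is positive.

This proves the proposition for generic $(J,A)$, and Step~1 extends it to
all $(J,A)$.
\end{proof}

\section{Proofs requiring no transversality in the limit}\label{sec:area}

Choose $\Lambda$ in general position, in the following sense. For every
partition of $I$ into $m$ classes, the space $\Delta\cong\C^m$ of vectors
that are constant on the classes satisfies
\begin{equation}\label{eq:Lambda}
   \dim_\C(\Lambda\cap\Delta)=\max\{1,\,m-n+1\}.
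\end{equation}
In particular, a nonconstant vector in $\Lambda$ has at least $n+1$ distinct
entries.

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
The argument applies in both cases and for any $A$. By
Proposition~\ref{prop:exist} there are marked lines $(u_k,\z_k)$ for
$(J_k,A)$ with $\z_k\in\Lambda$. By Lemma~\ref{lem:graph}, a subsequence of
their graphs converges to a building. Let $S_0$ be the component carrying
the root. It lies over $T^*L$, so it carries no label.

All asymptotic geodesics of the building are noncontractible. This is clear
in the torus case. In the general case, for regular values $t\in[1/k,1]$ of
$|p\circ u_k|$, Stokes' theorem gives
$$
   \int_{|p\circ u_k|=t}u_k^*\lambda_M\ \leq\
   t^{-1}\cdot t\int_{|p\circ u_k|=1}u_k^*\lambda_M\ =\
   \int_{|p\circ u_k|\leq1}u_k^*\om\ \leq\ \pi,
$$
because $u_k^*d\lambda_M\geq0$ in the neck. So these geodesics have length
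at most $\pi$, and they are noncontractible by the choice of the metric.

{\em Step 1: Every component $S$ with exactly one node or puncture carries a
label.} Suppose not. Then all labels have the same position on $S$. By $(*)$
the map $w$ is constant on $S$ and $u|_S$ is holomorphic. It is nonconstant
by stability.

It cannot lie in an inner piece. There, closed holomorphic spheres are
constant, and a plane would contract its asymptotic geodesic. So it lies in
the outer piece and meets every $Y_i$ by Corollary~\ref{cor:meet}. If $S$
has a node, choose $i$ so that $Y_i$ misses its image; otherwise take any
$i$. Then $u|_S$ meets $Y_i$ in an isolated point which is not a node. By
Hurwitz's theorem, zeros of $P_i\circ u_k$ converge to this point. So it
carries a label, a contradiction.

{\em Step 2: Counting branches.} Let $\zeta_1,\dots,\zeta_m$ be the nodes
and punctures of $S_0$, and call the part of the building attached at
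$\zeta_j$ the {\em $j$-th branch}. Since the labels do not lie on $S_0$, we
have $m\geq1$, and then $m\geq2$ by Step~1. Every branch contains a leaf of
the tree, and hence a label.

Choose labels $a,b$ in different branches, and normalize $(u_k,\z_k)$ by $G$
so that $z_a=0$ and $z_b=1$. This preserves the condition $\z_k\in\Lambda$.
By $(*)$, the vectors $\z_k$ converge to the vector of positions of the
labels on $S_0$. That vector lies in $\Lambda$, and its entries are
precisely $\zeta_1,\dots,\zeta_m$. By~\eqref{eq:Lambda}, $m\geq n+1$.

{\em Step 3: The disks.} Choose disjoint closed round disks
$D_j\subset\C$ centred at the $\zeta_j$. For large $k$, the map $u_k$ sends
the complement of their interiors into $\{|p|\leq3\}$, which $\Theta$ maps
to $L$. Hence the smooth disks
$$
   f_j=\Theta\circ u_k|_{D_j}
$$
have boundary on $L$, and their classes add up to the class of a line. The
map $u_k$ is $J_k$-holomorphic outside $\{|p|<3\}$, so $f_j^*\om\geq0$
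by~\eqref{eq:Theta}. Finally, $D_j$ contains a labelled point. Near it
$f_j=u_k$ is holomorphic and nonconstant, so $f_j$ has positive area.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Audin} (a)]
A line has area $\pi$ and Maslov index $2n+2$. So monotonicity gives
$\mu=\frac{2n+2}{\pi}[\om]$ on disks, and~\eqref{eq:area} becomes
$0<\mu(f_j)\leq2$.
\end{proof}

\section{The proof requiring transversality in the limit}\label{sec:Maslov}

\begin{proof}[Proof of Theorem~\ref{thm:Audin} (b)]
We work in the torus case and keep the notation of
Section~\ref{sec:area}. We take $k$ so large that each $f_j$ is homologous
to the image of the $j$-th branch under $\Theta$. We show that for generic
$A$,
\begin{equation}\label{eq:mu}
   \mu(f_j)\leq2\qquad\text{for all }j.
\end{equation}
This suffices. The numbers $\mu(f_j)$ are even because $L$ is orientable,
and their sum is $2n+2$. So at least $n+1$ of them equal $2$. The areas of
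these disks are positive and have sum at most $\pi$.

{\em Step 1: Removing the nodes.} Consider the part of the building beyond a
node, as seen from the root. It is a closed surface, so its
$\Theta^*\om$-area is a multiple of $\pi$. It lies in a single branch, so
this area is nonnegative and less than $\pi$, hence zero. This part contains
a label, mapped to some point of $Y$. The preimage of that point is closed.
It is also open, because $u$ is holomorphic of zero area near it. So $u$ is
constant on this part.

Delete all such parts. On the remaining components, call the labelled points
and the former nodes {\em $Y$-points}. Each $Y$-point is mapped to $Y_i$ for
any label $(i,t)$ positioned there. The {\em special points} of a component
are its punctures, its $Y$-points, and the root if it lies there. All the
$\zeta_j$ are punctures, since the branches have positive area.

{\em Step 2: Removing the cylinders.} By Step~1 of Section~\ref{sec:area},
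every component has at least two special points. Each of them, except the
position of the root, is the position of a label. Call a component
{\em active} if it has at least three special points. The component $S_0$ is
active. By $(*)$, every active component has a coordinate $w_{ab}$ that is
constant on all other components, and on an inactive component $u$ is
holomorphic.

An inactive component cannot lie in the outer piece. It would meet every
$Y_i$ by Corollary~\ref{cor:meet}, and by Hurwitz's theorem all
intersections would be $Y$-points. Since $\bigcap Y_i=\emptyset$, it would
have two $Y$-points in addition to a puncture.

So the inactive components are holomorphic cylinders in the inner pieces. By
Stokes' theorem such a cylinder has a positive puncture. If its other
puncture is negative, then its ends are homotopic geodesics of a flat torus,
which have the same length. The integral of $d\lambda_M$ then vanishes, and
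both ends are asymptotic to the same orbit.

Replace each maximal chain of inactive components by an edge, and regard two
directly matched punctures of active components as an edge too. The active
components now form a tree with two kinds of edges.
\begin{itemize}
\item An edge of the {\em first kind} joins a positive and a negative
puncture that are asymptotic to the same orbit.
\item An edge of the {\em second kind} comes from a chain containing a
cylinder with two positive punctures. It joins two negative punctures. We
impose no condition relating their orbits.
\end{itemize}

{\em Step 3: Removing one branch.} Fix $j$ and delete the $j$-th branch. We
keep the positive puncture $\zeta_j$ on $S_0$, and leave its orbit free. By
$(*)$, the equations on the remaining components do not involve the maps in
the deleted branch, or the moduli of their domains.

The {\em type} of the remaining configuration consists of its tree, the
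kinds of its edges, the distribution of the labels among the special points,
and the targets, orbit families and homology classes of its components.
There are countably many types. For a given type, consider the following
moduli space. Its elements consist, for each component $S$, of a
configuration of $s_S$ special points on the sphere up to M\"obius
transformations, and a solution $u_S$ of~\eqref{eq:CR}. They are subject to
four conditions:
\begin{enumerate}
\item the positions of the labels on $S_0$ form a vector in $\Lambda$;
\item the root is mapped to $x$;
\item each $Y$-point is mapped to $Y_i$, for one chosen label $(i,t)$
positioned there;
\item the two orbits at each edge of the first kind agree.
\end{enumerate}
By~\eqref{eq:Lambda}, condition 1 defines a submanifold of real codimension
$2(n-1)$ in the space of domains.

Every component has a puncture, and has a form $A_{ab}$ that enters no other
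component's equation. By Lemma~\ref{lem:surj}, the solutions with variable
$A$ therefore form a Banach manifold, on which evaluation at all the special
points is a submersion. Hence conditions 2--4 are cut out transversely. By
the Sard--Smale theorem there is an $A$ for which the moduli spaces of all
types are manifolds of the expected dimension. This is the $A$ with which we
carry out Section~\ref{sec:area}.

{\em Step 4: The dimension.} Suppose that our configuration has $\nu$
components, $y$ $Y$-points, and $e_1$ and $e_2$ edges of the two kinds. Then
$e_1+e_2=\nu-1$, and there are $e_1+2e_2$ negative punctures. Counting the
root and $\zeta_j$, we get $\sum s_S=2(\nu-1)+y+2$. So the domains
contribute $\sum(2s_S-6)=2y-2\nu$ parameters. The deleted constant parts and
cylinders have Maslov index zero, so
$$
   \mu':=\sum_S\mu(u_S)=2n+2-\mu(f_j).
$$
By~\eqref{eq:index}, the moduli space has dimension
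\begin{align*}
   &\underbrace{2n\nu+\mu'-(n-1)(e_1+2e_2)}_{\text{maps}}
   +\underbrace{2y-2\nu}_{\text{domains}}
   -\underbrace{\bigl(2(n-1)+2n+2y+(n-1)e_1\bigr)}_{\text{conditions 1--4}}\\
   &\qquad=\mu'-2n\ =\ 2-\mu(f_j).
\end{align*}
It contains our configuration, so its dimension is nonnegative. This
proves~\eqref{eq:mu}.
\end{proof}

\end{document}
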